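# Absence of Spontaneous Replica Symmetry Breaking in the Random Ferromagnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dotsenko, Harris, Sherrington and Stinchcombe found that the disorder-induced fixed point of the $p$-component random ferromagnet, $p<4$, is unstable against replica symmetry breaking (RSB) in the quartic coupling. They left open whether the model generates such a breaking spontaneously. We prove that the lattice model does not. The result holds for $p=1,2,3,4$, in every dimension, for every strength of disorder and at every temperature, including the critical one. When an RSB source with any number of steps is switched off, the Parisi order parameter tends to a constant, uniformly in the volume. Without a source, the energy overlap of two replicas deviates from that constant only with a probability exponentially small in the volume. The proof combines correlation inequalities with the Lee–Yang theorem for a sparse auxiliary field.

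## 1. INTRODUCTION

Weak quenched disorder is expected to change the critical behaviour of a ferromagnet when the pure specific heat exponent is positive [1]. The standard model, written here on a $D$-dimensional lattice of $V$ sites, is

$$
H=\frac12\sum_{\langle ij\rangle}|\phi_i-\phi_j|^2+\frac12\sum_i(\tau-\delta\tau_i)|\phi_i|^2+\frac g4\sum_i|\phi_i|^4 . \tag{1.1}
$$

Here $\phi_i\in\mathbb R^p$, $g>0$, and the $\delta\tau_i$ are independent centred Gaussians of variance $2u$. We call $E_i=\frac12|\phi_i|^2$ the local energy. Averaging $n$ replicas gives the interaction

$$
\sum_i\sum_{a,b}g_{ab}E_i^aE_i^b,\qquad g_{ab}=g\,\delta_{ab}-u . \tag{1.2}
$$

In $D=4-\epsilon$ and for $p<4$, the replica symmetric (RS) renormalization group flows to a disorder-induced fixed point [2].

Dotsenko, Harris, Sherrington and Stinchcombe (DHSS) [3] showed that this fixed point is unstable if $g_{ab}$ is given a Parisi structure. They proposed that the many local minima of (1.1) might generate such a structure, through a mechanism resembling the random energy model. Whether this happens, for arbitrarily weak disorder or above a threshold, was their main open question.

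Later calculations have disagreed about the fate of an RSB coupling that is already present. A general Parisi coupling runs to strong coupling at one loop [4], whereas a two-loop calculation in fixed dimension finds stability [5]. A variational treatment suggested an intermediate spin-glass phase [6].

The closest rigorous result is due to Krzakala, Ricci-Tersenghi, Sherrington and Zdeborová [7]. For a scalar field they bounded the spin-glass susceptibility by the ferromagnetic one. This excludes a spin-glass phase wherever the latter is finite. It gives no information at the critical point, and they explain why the method does not extend directly to vector spins. Chatterjee [8] and Itoi and Utsunomiya [9] proved concentration of the spin overlap in several one-component models, for almost every value of the parameters. These results concern $\phi^a\phi^b$, while the instability of [3] is in the channel $E^aE^b$.

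We use the usual definition of spontaneous breaking [10]. Replace $g_{ab}$ by $g_{ab}-\lambda q_{ab}$, where $q_{ab}$ is a Parisi matrix with a nondecreasing function $0\le q(x)\le1$. This is the sign that DHSS identify as physical, and it includes the coupling predicted by their scenario. Let $Q(x)$ be the Parisi function of $V^{-1}\sum_i\langle E_i^aE_i^b\rangle$, $a\ne b$, in a given sample. Replica symmetry is spontaneously broken if $Q(x)$ remains nonconstant when first $V\to\infty$ and then $\lambda\to0$.

Our main result is that, for $1\le p\le4$,

$$
\overline{\ \sup_x\Big|Q(x)-\frac1V\sum_i\langle E_i\rangle_{\lambda=0}^2\Big|\ }\ \le\ \Omega(\lambda),\qquad \Omega(\lambda)\to0\quad(\lambda\to0). \tag{1.3}
$$

The bar is the disorder average. The function $\Omega$ depends only on $p$, $g$, $D$ and upper bounds for $|\tau|$ and $u$. It does not depend on $V$, on the source $q(x)$, or on the distance from the critical point.

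In Section 2 we show that the profile $\langle E_i\rangle$ depends uniformly continuously on the local temperatures, in every sample. For homogeneous one-component models and uniform changes of temperature, continuity of the energy is known from random current methods [11]. Here we need vector spins and arbitrary inhomogeneous changes. The argument draws on three familiar ideas: integrating differential inequalities between parameters [12], pinning a sparse set of spins [13], and analytic continuation in the field [14].

In Section 3 we show that an RSB source acts as a small change of the local temperatures, and deduce (1.3). We also obtain the free energy to first order in the source and the overlap distribution. The scope of the results is discussed in the Conclusions.

## 2. STABILITY OF THE ENERGY PROFILE

We work with a general ferromagnet on $V$ sites,

$$
F(\theta,h)=\frac1V\ln\int D\phi\,\exp\Big[\frac12\sum_{i,j}J_{ij}\,\phi_i\cdot\phi_j+\sum_i\big(\theta_iE_i-gE_i^2+h_i\phi_{i1}\big)\Big], \tag{2.1}
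$$

where $1\le p\le 4$, $J_{ij}=J_{ji}\ge0$, $J_{ii}=0$ and $\sum_jJ_{ij}\le\bar J$. The background field $0\le h_i\le1$ is fixed and is often omitted from the notation. The model (1.1) has $h=0$ and $\theta_i=\delta\tau_i-\tau-\sum_jJ_{ij}$.

We use the normalized scalar product and norms

$$
(y,z)=\frac1V\sum_iy_iz_i,\qquad \|y\|_r=\Big(\frac1V\sum_i|y_i|^r\Big)^{1/r},\qquad \|y\|=\|y\|_2 .
$$

Write $e_i(\theta)=\langle E_i\rangle$, and let $\langle X;Y\rangle$ denote the thermal covariance. Since $F$ is convex in $\theta$,

$$
\mathcal D(\theta,z)\equiv F(\theta+z)-F(\theta)-(z,e(\theta))\ge0 .
$$

The result of this Section is the following. *For each $K\ge1$ there is a nondecreasing function $\omega_K$, depending only on $K,p,g,\bar J$, with $\omega_K(\varepsilon)\to0$ as $\varepsilon\to0$, such that whenever $\|\theta\|_4\le K$, and for all $z$,*

$$
\mathcal D(\theta,z)\le\|z\|\,\omega_K(\|z\|), \tag{2.2}
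$$

$$
\|e(\theta+z)-e(\theta)\|\le2\,\omega_K(2\|z\|). \tag{2.3}
$$

Constants $C$ depend only on $p,g,\bar J$ and may change from line to line. In the proof we allow fields $0\le h_i\le5$, and an extra term $\sum_is_iA_i$ in the exponent of (2.1), where

$$
A_i=\phi_{i1}^2,\qquad 0\le s_i\le1 .
$$

The first two steps apply to this enlarged family.

**Moment bounds.** We use a standard iteration [15]. Fix all spins except $\phi_i$, which then sees a field $B_i$. Integration by parts in its conditional measure gives

$$
4g\langle E_i^2\rangle=p+2\theta_i\langle E_i\rangle+2s_i\langle A_i\rangle+B_i\cdot\langle\phi_i\rangle .
$$

The conditional mean of $E_i$ is therefore at most $C(1+|\theta_i|+|B_i|^{2/3})$. By convexity, $\ln\langle e^{6E_i}\rangle$ is at most six times the mean at $\theta_i+6$. Put $\pi_{ij}=J_{ij}/\bar J$. Since $|B_i|^2\le50+4\bar J^2\sum_j\pi_{ij}E_j$, there is a constant $C_0\ge1$ such that

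$$
\ln\langle e^{6E_i}\rangle_{\rm cond}\le C_0(1+|\theta_i|)+3\sum_j\pi_{ij}E_j .
$$

Exponentiate, average over the other spins and use Hölder's inequality. The numbers $n_i=\ln\langle e^{6E_i}\rangle$ then satisfy $n_i\le C_0(1+|\theta_i|)+\frac12\sum_j\pi_{ij}n_j$. Iteration gives

$$
\ln\langle e^{6E_i}\rangle\le w_i(\theta)\equiv C_0\big[\Gamma(1+|\theta|)\big]_i,\qquad \Gamma=\sum_{m\ge0}(\pi/2)^m . \tag{2.4}
$$

The matrix $\pi$ is symmetric and substochastic, so $\Gamma$ has norm at most 2 for every $\|\cdot\|_r$. Jensen's inequality gives $\langle E_i\rangle\le w_i$ and $\langle E_i^2\rangle\le Cw_i^2$. In particular, if $\|\theta\|_4\le K$,

$$
\|w(\theta)\|_4\le CK,\qquad \|e(\theta+z)\|\le C(K+\|z\|). \tag{2.5}
$$

**Correlation inequalities.** For $p\ge2$ write $\phi_{i1}+\mathrm i\phi_{i2}=r_ie^{\mathrm i\vartheta_i}$. Let $\mathcal C$ consist of the nonnegative combinations of products of the $r_i$ and of the functions $\cos(\sum_in_i\vartheta_i)$ with integer $n_i$. For $p=1$, let $\mathcal C$ consist of the polynomials in the $\phi_i$ with nonnegative coefficients. Then

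$$
\langle X\rangle\ge0,\qquad\langle X;Y\rangle\ge0\qquad(X,Y\in\mathcal C). \tag{2.6}
$$

For $p=1$, and for Ising spins and plane rotators, these are the Griffiths–Ginibre inequalities [16]. The extension to $p\le4$ is due to Dunlop and to Kunz, Pfister and Vuillermot [17]. We repeat the argument to cover the terms $s_iA_i$.

Let $r_i'$ be the length of the remaining $p-2$ components. At fixed $r,r'$, the angles $\vartheta$ form a plane rotator model with exponent $U\in\mathcal C$. The remaining directions form an independent Ising or plane rotator ferromagnet, absent if $p=2$. Call the two partition functions $Z_1(r)$ and $Z_2(r')$.

The $r$-derivatives of $U$ lie in $\mathcal C$. Ginibre's inequalities therefore give

$$
\partial_i\partial_j\ln Z_1=\langle\partial_i\partial_jU\rangle+\langle\partial_iU;\partial_jU\rangle\ge0 ,
$$

and likewise for $Z_2$. They also show that the conditional mean of any $X\in\mathcal C$ is nonnegative and increasing in $r$. The only coupling between $r$ and $r'$ is $-\frac g2\sum_ir_i^2r_i'^2$. Thus the law of $(r,-r')$ satisfies the FKG lattice condition [18]. Both the conditional covariance of $X,Y$ and the covariance of their conditional means are nonnegative, which proves (2.6).

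We need two consequences. First, $\phi_{i1}^2+\phi_{i2}^2=r_i^2$ and $\phi_{i1}^2-\phi_{i2}^2=r_i^2\cos2\vartheta_i$ both lie in $\mathcal C$. Adding their covariances, and using the symmetry between the transverse components, we get

$$
\big|\langle\phi_{i\mu}^2;\phi_{j\mu}^2\rangle\big|\le\langle A_i;A_j\rangle,\qquad\mu=1,\dots,p . \tag{2.7}
$$

Second, put $P_i=\exp(k\phi_{i1}+sA_i)$, with $k\ge2$ and $s\ge0$. Then $P_i-A_i$ is a power series in $\phi_{i1}$ with nonnegative coefficients. Hence

$$
\langle P_i;P_j\rangle\ge\langle A_i;A_j\rangle\ge0 . \tag{2.8}
$$

**A sparse field.** Fix $L\ge1$ and let $S=\{i:w_i(\theta)\le L\}$. Let $v$ be any vector supported on $S$ with $|v_i|\le1$. Constants $C_L$ may depend on $L$, but not on $V,\theta,v$ or the particular $J,h$. For $|t|\le1$ we have $w(\theta+tv)\le2w(\theta)$. In all the systems used below, therefore,

$$
\langle e^{6E_i}\rangle\le e^{2L},\qquad\langle P_iP_j\rangle\le M\equiv e^{9+2L}\qquad(i,j\in S,\ k\le3,\ s\le1). \tag{2.9}
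$$

The second bound follows from $P_i\le e^{9/2+3E_i}$.

For $i\in S$ let $\xi_i\in\{0,1\}$ be independent with mean $\rho$, and put $\xi_i=0$ elsewhere. Write $|\xi|=\sum_i\xi_i$ and define

$$
G(t,\rho,k)=\mathbb E_\xi\,F(\theta+tv,\ h+k\xi).
$$

Set $c=\sqrt{8M}$. We show that for $2\le k\le3$ and $0<t\le1/(2c)$,

$$
G(t,ct,k)+G(-t,ct,k)\le G(0,2ct,k)+G(0,0,k)+C_Lt^2 . \tag{2.10}
$$

Fix $t$ and $k$. Define $\widetilde G(t',\rho)$ like $G(t',\rho,k)$, but with the extra term $s\sum_i\xi_iA_i$, and average also over $s$ uniform in $[0,t]$. Throughout the region $|t'|\le t$, $0\le\rho\le2ct$, Eq. (2.9) gives

$$
|\widetilde G-G|\le C_Lt\rho\le C_Lt^2 . \tag{2.11}
$$

The second derivative $V\partial_{t'}^2\widetilde G$ is the average of the thermal variance of $\sum_iv_iE_i$. Split $E_i$ into its $p\le4$ components and use (2.7):

$$
\begin{aligned}
{\rm Var}\Big(\sum_iv_iE_i\Big)&\le\frac{p^2}4\,{\rm Var}\Big(\sum_{i\in S}A_i\Big)\\
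&\le8\,{\rm Var}\Big(\sum_{i\in S}(1-\xi_i)A_i\Big)+8\,{\rm Var}\Big(\sum_i\xi_iA_i\Big).
\end{aligned} \tag{2.12}
$$

The last variance equals $V\partial_s^2F$. Its average over $s$ is $t^{-1}V[\partial_sF]_0^t\le C_L|\xi|/t$. Its further average over $\xi$ is at most $C_LV\rho/t\le C_LV$.

In the other variance, the diagonal terms contribute at most $C_LV$. The off-diagonal terms have average at most

$$
\Sigma=\sum_{i\ne j\in S}\mathbb E\,\langle A_i;A_j\rangle_0 ,
$$

where the subscript means that $\xi_i$ and $\xi_j$ are set to zero.

On the other hand, two differentiations of the Bernoulli average give

$$
\begin{aligned}
V\partial_\rho^2\widetilde G&=\sum_{i\ne j\in S}\mathbb E\ln\frac{\langle P_iP_j\rangle_0}{\langle P_i\rangle_0\langle P_j\rangle_0}\\
&\ge\sum_{i\ne j\in S}\mathbb E\,\frac{\langle P_i;P_j\rangle_0}{\langle P_iP_j\rangle_0}\ \ge\ \frac\Sigma M .
\end{aligned}
$$

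Here we used $\ln y\ge1-1/y$, (2.8) and (2.9). We have obtained the wave inequality

$$
\partial_{t'}^2\widetilde G\le c^2\,\partial_\rho^2\widetilde G+C_L . \tag{2.13}
$$

In characteristic coordinates, $\Psi(\alpha,\beta)=\widetilde G(\alpha-\beta,\,c(\alpha+\beta))$, it reads $\partial_\alpha\partial_\beta\Psi\ge-C_L$. Integration over $0\le\alpha,\beta\le t$, together with (2.11), gives (2.10).

**Summation over scales.** Define

$$
\Delta(t,k)=\frac{G(t,ct,k)+G(-t,ct,k)-2G(0,ct,k)}t,\qquad
\sigma(t)=\frac{G(0,ct,k)-G(0,0,k)}t .
$$

For $2\le k\le3$, convexity in $\theta$ and (2.10) give

$$
0\le\Delta(t,k)\le2\,[\sigma(2t)-\sigma(t)]+C_Lt . \tag{2.14}
$$

By (2.9), for real $0\le k\le4$ and $|t'|\le1$,

$$
\big|F(\theta+t'v,h+k\xi)-F(\theta+t'v,h)\big|\le C_L\,k\,|\xi|/V . \tag{2.15}
$$

Hence $|\sigma|\le C_L$. For small $t$, take $N=\lfloor\log_2(1/ct)\rfloor$ and set

$$
f(k)=\frac1N\sum_{m=0}^{N-1}\Delta(2^mt,k).
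$$

The bounds (2.14) telescope, so

$$
0\le f(k)\le C_L/N\qquad(2\le k\le3). \tag{2.16}
$$

The density of the sparse field in each term is $c$ times the scale by which that term is divided. Thus (2.15) also gives

$$
|f(k)-f(0)|\le C_Lk\qquad(0\le k\le4). \tag{2.17}
$$

**Removal of the sparse field.** We use the Lee–Yang theorem in the following form: *the integral in (2.1) does not vanish if all $\theta_i$ are real and all ${\rm Re}\,h_i>0$.* For $p=1$ this is due to Simon and Griffiths [19], and for $p=2,3$ to Dunlop and Newman [20]. The latter obtain each $|\phi|^4$ spin, for any $p$, as a limit of block spins of ferromagnetic rotators. The case $p=4$ therefore follows from the Lee–Yang theorem for rotators with any number of components on a finite graph, proved by Liu and by Sun [21].

Add a small positive field at every site and let it tend to zero. Hurwitz's theorem then shows that $k\mapsto F(\theta+t'v,h+k\xi)$ is analytic for ${\rm Re}\,k>0$. Its real part is at most its value at ${\rm Re}\,k$. By (2.15) and the Borel–Carathéodory inequality in the disc $|k-2|<2$,

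$$
\big|F(\theta+t'v,h+k\xi)-F(\theta+t'v,h+2\xi)\big|\le\frac{C_L\,|\xi|/V}{2-|k-2|}.
$$

Average over $\xi$ and use (2.16) at $k=2$. This gives $|f(k)|\le C_L/(2-|k-2|)$ in the disc.

Let $0<\kappa\le\frac12$ and $\zeta=(k-2)/(2-\kappa)$. As a function of $\zeta$, $f$ is bounded by $C_L/\kappa$ in the unit disc and by $C_L/N$ on the slit $[0,\frac12]$. The point $k=2\kappa$ lies on the negative $\zeta$-axis, at distance at least $\kappa/2$ from the unit circle. By Hopf's lemma, the harmonic measure of the slit at this point is at least $b_0\kappa$, with an absolute constant $b_0>0$. The two-constants theorem and (2.17) give

$$
f(0)\le|f(2\kappa)|+C_L\kappa\le C_L\big(\kappa^{-1}N^{-b_0\kappa}+\kappa\big).
$$

Choosing $\kappa=(\ln N)^{-1/2}$ yields $f(0)\le C_L(\ln N)^{-1/2}$.

At $k=0$ the sparse field is absent, and $t\Delta(t,0)=\mathcal D(\theta,tv)+\mathcal D(\theta,-tv)$. By convexity $\Delta(t,0)$ is nondecreasing in $t$, so $\Delta(t,0)\le f(0)$. For $t$ below a threshold depending only on $L,p,g,\bar J$, we conclude that

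$$
\mathcal D(\theta,tv)\le C_L\,t\,\big(\ln\ln t^{-1}\big)^{-1/2}. \tag{2.18}
$$

**General perturbations.** Let $\|\theta\|_4\le K$ and $\|z\|=\varepsilon>0$. Let $S'$ be the set of sites where $w_i(\theta)>L$ or $|z_i|>L\varepsilon$. Chebyshev's inequality gives $|S'|/V\le CK^2/L^2$, and so

$$
\|w\mathbf 1_{S'}\|\le\|w\|_4\,(|S'|/V)^{1/4}\le CK^{3/2}L^{-1/2}.
$$

Let $z'$ be $z$ with its entries on $S'$ set to zero. On the segment from $\theta+z'$ to $\theta+z$ we have $\langle E_i\rangle\le w_i(\theta)+C_0(\Gamma|z|)_i$. Therefore

$$
\mathcal D(\theta,z)\le\mathcal D(\theta,z')+\varepsilon\big(2\|w\mathbf 1_{S'}\|+C\varepsilon\big).
$$

Now $z'=tv$ with $t=L\varepsilon$, so (2.18) applies to it. For small $\varepsilon$,

$$
\frac{\mathcal D(\theta,z)}\varepsilon\le CK^{3/2}L^{-1/2}+C\varepsilon+C_L\Big(\ln\ln\frac1{L\varepsilon}\Big)^{-1/2}. \tag{2.19}
$$

Define $\omega_K(\varepsilon)$ as the supremum of $\mathcal D(\theta,z)/\|z\|$ over all admissible systems and all $0<\|z\|\le\varepsilon$. It is finite by (2.5). Letting $\varepsilon\to0$ and then $L\to\infty$ in (2.19) shows that it tends to zero. This proves (2.2).

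Finally, for any $y$ with $\|y\|=\|z\|$, convexity gives

$$
\big(y,\ e(\theta+z)-e(\theta)\big)\le\mathcal D(\theta,z+y)-\mathcal D(\theta,z)\le2\|z\|\,\omega_K(2\|z\|).
$$

Maximizing over $y$ proves (2.3).

## 3. ABSENCE OF SPONTANEOUS RSB

Consider a source with $\nu$ steps. Let

$$
0=m_0<m_1<\dots<m_{\nu+1}=1,\qquad 0\le q_0\le\dots\le q_\nu\le1,
$$

and put $q(x)=q_\ell$ for $m_\ell\le x<m_{\ell+1}$. We take $q_{aa}=q_\nu$, since a different diagonal only redefines $g$.

The theory with this source has a standard expression in ordinary integrals [22]. Introduce independent centred Gaussians $z_i^{(\ell)}$ of variance $2\lambda(q_\ell-q_{\ell-1})$, with $q_{-1}=0$, and put $z=\sum_\ell z^{(\ell)}$. For a fixed sample $\theta$ define

$$
Y_\nu=VF(\theta+z),\qquad Y_{\ell-1}=\frac1{m_\ell}\ln\mathbb E_\ell\,e^{m_\ell Y_\ell},\qquad\Phi[q]=\frac1V\,\mathbb E_0Y_0 , \tag{3.1}
$$

where $\mathbb E_\ell$ averages over $z^{(\ell)}$. For integer block sizes, $\mathbb E_0e^{nY_0}$ is exactly the replica partition function with the source $\lambda\sum_i\sum_{a,b}q_{ab}E_i^aE_i^b$ in the exponent. Equation (3.1) is its Parisi continuation to $n=0$.

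The function

$$
W=\prod_{\ell=1}^\nu e^{m_\ell(Y_\ell-Y_{\ell-1})}
$$

is a probability density relative to the Gaussian measure. Let $\widetilde{\mathbb E}$ denote the corresponding average. The order parameter is

$$
Q(x)=Q_\ell=\widetilde{\mathbb E}\,\Big\|\,\widetilde{\mathbb E}\big[e(\theta+z)\,\big|\,z^{(0)},\dots,z^{(\ell)}\big]\Big\|^2,\qquad m_\ell\le x<m_{\ell+1}. \tag{3.2}
$$

We assume $\|\theta\|_4\le K$ with $K\ge1$. By (2.5),

$$
F(\theta+z)-F(\theta)\le C\big(K\|z\|+\|z\|^2\big). \tag{3.3}
$$

By Jensen's inequality each $Y_\ell$ is also bounded below by a linear function of the Gaussians. The integrals above, and all moments of $z$ under $\widetilde{\mathbb E}$, therefore converge for $\lambda\le\lambda_0(p,g,\bar J)$.

**The order parameter.** The weight $W$ can be exponentially large in $V$, so we must check that $z$ remains small under it. The relative entropy is

$$
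\widetilde{\mathbb E}\ln W=\sum_{\ell=1}^\nu m_\ell\,\widetilde{\mathbb E}(Y_\ell-Y_{\ell-1}).
$$

Each term is itself an averaged relative entropy and is nonnegative. Since $m_\ell\le1$, the sum is at most $\widetilde{\mathbb E}(Y_\nu-Y_0)$. The law of $z^{(0)}$ is unchanged by $W$, and Jensen's inequality gives $\mathbb E_0Y_0\ge VF(\theta)$. With $X=\widetilde{\mathbb E}\|z\|^2$, Eq. (3.3) then yields

$$
\widetilde{\mathbb E}\ln W\le CV\big(K\sqrt X+X\big).
$$

Each $z_i$ has Gaussian variance at most $2\lambda$, so $\mathbb E\exp(V\|z\|^2/8\lambda)\le2^{V/2}$. The entropy inequality $\widetilde{\mathbb E}\,U\le\widetilde{\mathbb E}\ln W+\ln\mathbb E\,e^U$ now gives

$$
\frac X{8\lambda}\le1+C\big(K\sqrt X+X\big).
$$

After decreasing $\lambda_0$ if necessary, we obtain

$$
\widetilde{\mathbb E}\|z\|^2\le CK^2\lambda . \tag{3.4}
$$

The constant does not depend on the number or the positions of the steps.

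Use (2.3) where $\|z\|\le\lambda^{1/4}$. On the complement, which has probability at most $CK^2\lambda^{1/2}$, use (2.5) and (3.4). This gives

$$
\widetilde{\mathbb E}\,\|e(\theta+z)-e(\theta)\|^2\le\eta^2\equiv4\,\omega_K(2\lambda^{1/4})^2+CK^4\lambda^{1/2}.
$$

Conditional averaging is a contraction in $L^2$, so $\big|\sqrt{Q_\ell}-\|e(\theta)\|\big|\le\eta$ for every $\ell$. Hence, *for every sample with $\|\theta\|_4\le K$, every volume and every source,*

$$
\sup_x\big|Q(x)-\|e(\theta)\|^2\big|\le\Omega_K(\lambda)\equiv\eta\,(CK+\eta),\qquad\lim_{\lambda\to0}\Omega_K(\lambda)=0 . \tag{3.5}
$$

To average over the disorder in (1.1), put $K_\theta=\max(1,\|\theta\|_4)$. Then $\overline{K_\theta^4}\le C(1+\tau^4+u^2)$, independently of $V$. By (2.5) and (3.4), the left side of (3.5) never exceeds $CK_\theta^2$. For any $K$ its average is therefore at most

$$
\Omega_K(\lambda)+C(1+\tau^4+u^2)K^{-2}.
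$$

Taking the infimum over $K$ proves (1.3).

The function $Q(x)$ does detect an RSB coupling when one is present. At fixed lower levels, $z^{(\nu)}$ has a density $e^{-U}$ with $\partial_i^2U\le1/[2\lambda(q_\nu-q_{\nu-1})]$, because $Y_\nu$ is convex. Integration by parts identifies the mean of $\partial_ie_i=\langle E_i;E_i\rangle$ with the covariance of $e_i$ and $\partial_iU$. It also identifies the means of $(\partial_iU)^2$ and $\partial_i^2U$. The Schwarz inequality then gives

$$
Q_\nu-Q_{\nu-1}\ge2\lambda\,(q_\nu-q_{\nu-1})\Big[\frac1V\sum_i\widetilde{\mathbb E}\,\langle E_i;E_i\rangle\Big]^2 . \tag{3.6}
$$

The bracket is bounded away from zero uniformly in $V$. Indeed, the conditional variance of one $E_i$ is a positive continuous function of $\theta_i+z_i$ and $B_i$. By (2.5) and (3.4), these lie in a fixed bounded set with probability at least $\frac12$, on average over $i$. Thus an imposed step in $g_{ab}$ produces a step in $Q(x)$ that survives the thermodynamic limit, and (3.5) shows that it disappears with the source.

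**The free energy.** By the heat equation, the derivative of $\Phi$ with respect to the variance of $z^{(\ell)}$ is

$$
\frac1{2V}\,\widetilde{\mathbb E}\sum_i\big[\partial_i^2Y_\ell+m_\ell(\partial_iY_\ell)^2\big],\qquad\partial_i=\partial/\partial\theta_i .
$$

The recursion (3.1) shows that $\partial_iY_\ell$ is the conditional mean appearing in (3.2). It also shows that $\partial_i^2Y_\ell+m_{\ell+1}(\partial_iY_\ell)^2$ is the conditional mean of $\partial_i^2Y_{\ell+1}+m_{\ell+1}(\partial_iY_{\ell+1})^2$. Subtracting the derivatives for consecutive levels gives the usual identity [22]

$$
\frac{\partial\Phi}{\partial q_\ell}=-\lambda\,(m_{\ell+1}-m_\ell)\,Q_\ell\qquad(\ell<\nu).
$$

Interpolate linearly between $q(x)$ and the constant $q_\nu$, and apply (3.5) along the path:

$$
\Big|\,\Phi[q]-\Phi[q_\nu]-\lambda\,\|e(\theta)\|^2\int_0^1dx\,\big(q_\nu-q(x)\big)\Big|\le\lambda\,\Omega_K(\lambda). \tag{3.7}
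$$

The constant source is replica symmetric and merely shifts $u$ to $u+\lambda q_\nu$. To first order, the free energy thus depends on the off-diagonal function only through $\int_0^1q(x)\,dx$, as replica symmetry requires.

**The overlap distribution.** Now set $\lambda=0$, and take two independent configurations $a,b$ of the same sample. Their energy overlap is $(E^a,E^b)$. *For every $K\ge1$ and $\delta>0$ there is a constant $\gamma>0$, depending only on $K,\delta,p,g,\bar J$, such that whenever $\|\theta\|_4\le K$,*

$$
{\rm Prob}\Big\{\big|(E^a,E^b)-\|e(\theta)\|^2\big|>\delta\Big\}\le5\,e^{-\gamma V}. \tag{3.8}
$$

To prove this, use convexity in $g$ and the moment bounds at coupling $g/2$:

$$
\ln\big\langle e^{gV\|E\|^2/2}\big\rangle\le\frac{gV}2\,\big\langle\|E\|^2\big\rangle_{g/2}\le CK^2V .
$$

We can therefore choose $R=CK$ with $\|e\|\le R$ and ${\rm Prob}\{\|E\|>R\}\le e^{-V}$. For any fixed $y$ with $\|y\|\le R$, Eq. (2.2) gives

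$$
\big\langle e^{\pm tV(y,E-e)}\big\rangle=e^{V\mathcal D(\theta,\pm ty)}\le e^{VtR\,\omega_K(tR)}.
$$

Choose $t>0$ with $R\,\omega_K(tR)\le\delta/4$. Then

$$
{\rm Prob}\{|(y,E-e)|>\delta/2\}\le2e^{-Vt\delta/4}.
$$

Apply this to the two terms of

$$
(E^a,E^b)-\|e\|^2=(E^b,\,E^a-e)+(e,\,E^b-e),
$$

conditioning on $E^b$ in the first. This proves (3.8) with $\gamma=\min(1,t\delta/4)$.

## 4. CONCLUSIONS

The results for the lattice random ferromagnet can be summarized as follows.

1. For $p=1,2,3,4$, replica symmetry in the energy channel is not broken spontaneously, Eq. (1.3). This covers every integer $p$ for which DHSS found an instability. It answers their question in the negative for arbitrarily weak disorder, and shows that there is no threshold above which the breaking appears.

2. The bound is uniform in the volume, in the source, and in the temperature through the transition. It applies in the Griffiths region, at the critical point and in the ordered phase. No assumption on the nature of the transition is used.

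3. The sample bounds (3.5), (3.7) and (3.8) need only nonnegative couplings with bounded row sums and a bound on $\|\theta\|_4$. They therefore also cover random bonds, dilution, long-range couplings, and correlated or non-Gaussian local temperatures.

4. The local minima discussed in [3] do not form competing states with different energy profiles. By (3.8), any macroscopic deviation of the energy overlap costs a free energy proportional to the volume.

5. The results do not contradict the instability found in [3]. A coupling that breaks replica symmetry may still be relevant once it has been introduced, but it has to be imposed from outside. We have not calculated critical exponents, and the convergence obtained from (2.19) is too slow to constrain them.

6. The lattice cutoff is kept throughout, and the case $p\ge5$ remains open. The proof fails there at the correlation inequality (2.6).
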